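# Electron removal spectra of Bi₂Sr₂CaCu₂O₈: moment bounds, coincident peaks, and persistence of bilayer splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In-plane correlations can hide the bilayer splitting of a sharp photoemission peak, but they cannot remove it from the spectrum. For any causal self energy shared by the two bands, normal or superconducting, we bound the bare splitting from both sides by the weights and centroids of the occupied spectra. The bounds meet when the weights are equal. The centroid splitting is then reduced by the occupation number, not by the quasiparticle weight. We also find when the two superconducting peaks can coincide. Finally, with no approximation for the self energy, we prove that the bonding and antibonding spectra differ momentum by momentum at weak hopping, and in the zone average for Hubbard layers at any hopping.

---

Three decades of angle-resolved photoemission (ARPES) have changed the status of bilayer splitting in Bi₂Sr₂CaCu₂O₈ (Bi2212). Ding *et al.* [1] saw one sharp peak at $\bar M=(\pi,0)$, 30 meV below $E_F$, where band theory puts two states 0.25 eV apart. They inferred that the splitting is absent, as Anderson had proposed for strongly correlated planes [2]. The two bands were later resolved [3–5], with a peak separation in overdoped samples of 88 meV above $T_c$ and about 20 meV below [3].

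The relation of such numbers to the bare hopping $t_\perp$ has remained model dependent. Analyses use a specific self energy [5,6], or assume its momentum independence and high energy tails [7]. Dynamical mean field theory gives a peak splitting $2Zt_\perp$, with $Z$ the quasiparticle weight [8], and renormalization arguments allow it to vanish [9].

Here we derive constraints that survive as $Z\to0$. We first bracket the bare hopping using occupied states only, and determine what an unsplit peak implies. We then treat the interacting bilayer exactly. All results are analytical, and no new data are reported.

Spectral moments have a long history in ARPES. The zeroth gives the momentum distribution [10], and occupied first moments have been related to the condensation energy and to spin correlations [11]. The first moment of the *full* spectral function fixes the bare band up to a Hartree–Fock shift, but it requires the unoccupied states. Kornilovitch obtained the bare band from photoemission moments for dilute polarons [12]. To our knowledge, the bounds below, which hold at any filling and with pairing, are new.

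Label the bonding and antibonding bands $b$ and $a$. Their bare splitting at momentum $\mathbf k$ is $\delta=2t_\perp(\mathbf k)>0$. Let $f$ be the Fermi function, $\beta=1/T$, and
$$\phi(\omega)=-T\ln(1+e^{-\beta\omega}),\qquad \phi'=f .$$
For each spectral function $A(\omega)$ define
$$n=\int fA,\qquad \bar\omega=\frac1n\int\omega fA,\qquad \Phi=\int\phi A .$$
All three are determined by the ARPES intensity $fA$. No exponential factor has to be divided out, since $|\phi/f|$ grows at most linearly. At $T=0$ we write $E=-\bar\omega$ for the mean binding energy, so that $\Phi=-nE$.

Our first two results concern the Nambu Green's function
$$\hat G_\lambda(z)=[z/w-\lambda\tau_3-\hat\Sigma(z)]^{-1},\tag{1}$$
with $\lambda=-\delta/2$ for $b$ and $+\delta/2$ for $a$. The total weight $w$ is 1, or less if an upper Hubbard band has been projected out. The self energy is
$$\hat\Sigma(z)=\hat\Sigma_0+\int\frac{\hat\rho(\omega)\,d\omega}{z-\omega},$$
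where $\hat\Sigma_0$ is Hermitian and includes the in-plane dispersion, and $\hat\rho\ge0$ has finite total weight. We impose the usual singlet symmetry: $\Sigma_{22}(z)=-\Sigma_{11}(-z)$, with off-diagonal elements even in $z$.

Otherwise $\hat\Sigma$ is arbitrary, and it may depend on $\mathbf k$, $T$ and $t_\perp$. The one physical assumption is that both bands share it. For planes coupled only by hopping, the difference between the two self energies formally starts at order $t_\perp^3$ [8].

**(I)** *For Eq. (1), $n_a\le n_b$ and*
$$\frac{\phi(\bar\omega_a)-\phi(\bar\omega_b)}{n_b}\le\delta\le\frac{\Phi_a-\Phi_b}{n_an_b},\tag{2}$$
*where the left inequality assumes that both centroids lie below $E_F$. At $T=0$, for $n_a>0$,*
$$\boxed{\ \frac{E_b-E_a}{n_b}\ \le\ 2t_\perp(\mathbf k)\ \le\ \frac{E_b}{n_a}-\frac{E_a}{n_b}\ }\tag{3}$$

This window has width $E_b(1/n_a-1/n_b)$. It closes when the occupations are equal, leaving $E_b-E_a=n\delta$ for any lineshape. Neither bound can be improved by a constant factor, since $\hat\Sigma=e\tau_3$ with $e<-\delta/2$ attains both for every $n=w$.

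To prove (I), represent $\hat\rho$ by a coupling to auxiliary levels. Then
$$\hat G_\lambda=J^\dagger(z-h_\lambda)^{-1}J,\qquad h_\lambda=h_0+\lambda J\tau_3J^\dagger,\qquad J^\dagger J=w,\tag{4}$$
with $h_0$ self-adjoint. The spectral matrix of $\hat G_\lambda$ is therefore positive, and it has a finite second moment. By the singlet symmetry its diagonal elements are $A_\lambda(\pm\omega)$, and its off-diagonal element $B_\lambda(\omega)$ is odd in $\omega$.

Write $g[x,y]=[g(x)-g(y)]/(x-y)$, with $g[x,x]=g'(x)$. For any $g$ with a bounded continuous derivative,
$$\int g\,(A_\lambda-A_{\lambda'})=(\lambda-\lambda')\iint g[x,y]\,\big[A_\lambda(x)A_{\lambda'}(y)-B_\lambda(x)B^*_{\lambda'}(y)\big].\tag{5}$$
This is the divided difference formula of operator theory [13]. For $g=1/(z-\omega)$ it is the 11 element of $\hat G_\lambda-\hat G_{\lambda'}=(\lambda-\lambda')\hat G_\lambda\tau_3\hat G_{\lambda'}$. Laplace inversion gives it for $e^{-i\omega u}$, superposition for smooth $g$ of compact support, and dominated convergence for the rest.

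Equation (5) contains the anomalous spectrum and the unoccupied states, neither of which ARPES measures. The key step is to remove both. *The anomalous term vanishes whenever $g$ is a linear function plus an even one.* The linear part gives $\int B_\lambda\int B_{\lambda'}^*=0$. For the even part, $g[x,y]$ changes sign under $(x,y)\to(-x,-y)$, while $B_\lambda(x)B^*_{\lambda'}(y)$ does not.

Now $\phi=\omega/2-T\ln[2\cosh(\beta\omega/2)]$ has this form. Hence, above or below $T_c$,
$$\Phi_a-\Phi_b=\delta\iint\phi[x,y]\,A_a(x)A_b(y).\tag{6}$$
Since $\phi[x,y]$ is the average of $f$ between $x$ and $y$,
$$\phi[x,y]\ge\min\{f(x),f(y)\}\ge f(x)f(y).$$
This eliminates the unoccupied states and proves the right side of Eq. (2).

For the left side, vary $\lambda$ at fixed $\hat\Sigma$. For $0\le v\le\beta$ put
$$p(v)=\int fA_\lambda e^{v\omega},\qquad q(v)=\int fB_\lambda e^{v\omega}.$$
Then $p(0)=n$, $p(\beta)=w-n$, and $q(\beta-v)=-q(v)$. Insert
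$$f[x,y]=-f(x)f(y)\int_0^\beta e^{vx+(\beta-v)y}\,dv$$
in Eq. (5) and let $\lambda'\to\lambda$. This gives
$$\frac{dn}{d\lambda}=-\int_0^\beta\big[p(v)p(\beta-v)+|q(v)|^2\big]dv\le0,\tag{7}$$
so $n\le n_b$ along the whole path.

The function $\omega f$ is also linear plus even, and its divided difference is $f(y)+xf[x,y]$. Using it in Eq. (5) and subtracting $\bar\omega$ times Eq. (7), we obtain
$$n\frac{d\bar\omega}{d\lambda}=wn-\int_0^\beta[p'(v)-\bar\omega p(v)]\,p(\beta-v)\,dv+\bar\omega\int_0^\beta|q|^2dv.\tag{8}$$
The bracket is nonnegative, because $\ln p$ is convex with slope $\bar\omega$ at $v=0$. The same convexity gives $p(\beta-v)\ge ne^{(\beta-v)\bar\omega}$. The first integral is thus at least
$$ne^{\beta\bar\omega}\big[p(v)e^{-v\bar\omega}\big]_0^\beta=n(w-n)-n^2e^{\beta\bar\omega}.$$
Wherever $\bar\omega\le0$, Eq. (8) therefore gives $f(\bar\omega)\,d\bar\omega/d\lambda\le n\le n_b$. So $\phi(\min\{\bar\omega,0\})$ increases with $\lambda$ at a rate of at most $n_b$. Integrating from $-\delta/2$ to $\delta/2$ completes Eq. (2). Letting $T\to0$ at fixed $\hat\Sigma$ gives Eq. (3).

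The effect of unequal self energies on Eq. (6) can also be bounded. At $T=0$, absorb the constant $\tau_3$ part of $\hat\Sigma_a-\hat\Sigma_b$ into $\delta$, which we take to remain positive. Suppose the remainder has norm at most $\eta(\xi)$ at $z=\pm i\xi$, and that both spectra vanish for $|\omega|<\epsilon$, where $\epsilon\ge0$. Then $\hat G_a-\hat G_b$ acquires an extra term of norm at most $\eta/(\xi^2+\epsilon^2)$. Using
$$\min(\omega,0)=\frac\omega2-\frac1\pi\int_0^\infty\Big[1+\frac{\xi}{2i}\Big(\frac1{i\xi-\omega}-\frac1{-i\xi-\omega}\Big)\Big]d\xi ,$$
we find
$$n_bE_b-n_aE_a\ \ge\ n_an_b\,\delta-\frac1\pi\int_0^\infty\frac{\eta(\xi)\,\xi\,d\xi}{\xi^2+\epsilon^2}.\tag{9}$$

We turn next to the sharp peak below $T_c$, on which the argument of Ref. [1] rested.

**(II)** *For Eq. (1), let $\hat G_a$ and $\hat G_b$ have poles at $-\epsilon_a<0$ and $-\epsilon_b<0$, with rank-one residues of trace $Z_a$ and $Z_b$. Then*
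$$\delta\sqrt{Z_aZ_b}\le\epsilon_a+\epsilon_b.\tag{10}$$
*Conversely, if $0<Z\le1$ and $Z\delta<2\epsilon$, some Green's function of the form (1) has both peaks at exactly $-\epsilon$, with $Z_a=Z_b=Z$.*

Write the residues as $x_ax_a^\dagger$ and $x_bx_b^\dagger$. By symmetry $\hat G_a$ also has a pole at $+\epsilon_a$, with residue $x'x'^\dagger$, where $x'\perp x_a$ and $|x'|^2=Z_a$. In Eq. (4) these poles correspond to unit eigenvectors $\psi_a,\psi_b,\psi'$, whose images under $J^\dagger$ are $x_a,x_b,x'$. The matrix elements of $h_a-h_b$ are
$$(\epsilon_b-\epsilon_a)\langle\psi_a|\psi_b\rangle=\delta\,x_a^\dagger\tau_3x_b,\qquad(\epsilon_b+\epsilon_a)\langle\psi'|\psi_b\rangle=\delta\,x'^\dagger\tau_3x_b .$$
The squared moduli on the right add to $\delta^2Z_aZ_b$. Those on the left add to at most $(\epsilon_a+\epsilon_b)^2$, since $\psi_a\perp\psi'$. This proves Eq. (10).

For the converse take $w=Z$ and $\hat\Sigma=\Delta\tau_1$. Both bands then have a pole at $-Z(\delta^2/4+\Delta^2)^{1/2}$, and a suitable $\Delta$ places it at $-\epsilon$.

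That pairing reduces the peak separation is known from model calculations [6]. Result (II) gives the limit over all self energies. An unsplit peak at 30 meV is compatible with the full 0.25 eV for any $Z<0.24$. The poles still coincide if we add a scalar self energy odd in $z$, such as one producing a dip, because $\det\hat G_\lambda$ remains even in $\lambda$. In such cases the splitting appears in the weights. If the two lineshapes are identical, Eq. (3) requires $n_b/n_a\ge1+n_b\delta/E$.

We now drop Eq. (1) and treat the interacting bilayer itself,
$$H=H_1+H_2+sV,\qquad V=-\sum_{\mathbf k\sigma}t_\perp(\mathbf k)\,(c^\dagger_{1\mathbf k\sigma}c_{2\mathbf k\sigma}+\text{h.c.}).$$
Here $H_1$ and $H_2$ are copies of any translation-invariant, charge-conserving fermion Hamiltonian of finite range on the infinite square lattice, chemical potential included. The hopping $t_\perp$ is real, even and of finite range.

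We assume that an isolated layer has a single phase, which may be superconducting. Precisely, its translation-invariant equilibrium states are the mixtures of gauge rotations of one extremal equilibrium state. That state is invariant under translations, inversion and spin rotations. It need not have quasiparticles. Let $n_0(\mathbf k)$ be its spectral weight at $\omega<0$.

For each $s$ take any translation-invariant equilibrium state of the bilayer. We measure its splitting by the area between the running integrals of the two spectra below $E_F$,
$$D(\mathbf k)=\int_{-\infty}^0d\omega\,\Big|\int_{-\infty}^\omega(A_b-A_a)\Big| .$$

**(III)** *At every $T\ge0$ and every $\mathbf k$ with $t_\perp(\mathbf k)>0$,*
$$\liminf_{s\to0^+}\frac{D(\mathbf k)}{2s\,t_\perp(\mathbf k)}\ \ge\ n_0(\mathbf k)^2.\tag{11}$$

The limit is taken in the infinite system, and $T=0$ is allowed. So wherever $n_0>0$, there is no critical hopping below which the two spectra merge.

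The proof uses the Lieb–Robinson bound for fermions [14], in the following form. Let $\alpha_u^s$ be the Heisenberg evolution. Uniformly for $|s|\le1$, $\alpha^s_u(c_r)$ differs in norm by at most $Ce^{\kappa|u|-R}$ from an odd operator supported within distance $R$ of site $r$.

We also use three standard facts [15]. Limits of equilibrium states under converging dynamics are equilibrium states. So are the ergodic components of a translation-invariant equilibrium state. Extremal ground states are pure.

Take a sequence $s\to0$ realizing the lower limit, and a subsequence along which the states converge. Each ergodic component of the limit restricts on each layer to an ergodic equilibrium state. By assumption this is a gauge rotation of the single phase.

In such a component, let $O_2$ be a positive even operator of layer 2. The functional $O_1\mapsto\langle O_1O_2\rangle$ on layer 1 is positive and is dominated by a multiple of the layer state. At $T>0$ it obeys the same equilibrium (KMS) condition. Extremality, or purity at $T=0$, makes it proportional to the layer state. Expectations of even operators from different layers therefore factorize.

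For a fixed spin, $\int e^{-i\omega u}(A_b-A_a)$ is the spatial Fourier transform of $\langle\{\alpha^s_u(c_{1r}),c_{20}^\dagger\}\rangle$, plus the term with the layers exchanged. At $s=0$ this anticommutator vanishes *as an operator*, so the state need not be expanded in $s$. Duhamel's formula gives exactly
$$\{\alpha^s_u(c_{1r}),c^\dagger_{20}\}=is\int_0^udv\sum_x\big\{\alpha^s_v\big([V_x,\alpha^0_{u-v}(c_{1r})]\big),c^\dagger_{20}\big\},\tag{12}$$
where $V_x$ is the part of $V$ attached to site $x$.

Each summand has the same norm as $\{[V_x,\alpha^0_{u-v}(c_{1r})],\alpha^s_{-v}(c^\dagger_{20})\}$. Replace the two evolved operators by their approximants of radius $R$. The result vanishes once $\max(|x|,|r|)$ exceeds $4R$ plus a constant. Each summand is therefore bounded by
$$C\min\{1,\ e^{\kappa|u|-\max(|x|,|r|)/4}\},$$
and the sum over $x$ and $r$ by $C(1+|u|)^4$. We may thus divide by $s$ and pass to the limit term by term, also after integrating against a rapidly decreasing function of $u$.

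For an odd operator $O$ of layer 1,
$$[V,O]=\sum_{xy\sigma}t_\perp(x-y)\big(\{O,c^\dagger_{1x\sigma}\}c_{2y\sigma}-\{O,c_{1x\sigma}\}c^\dagger_{2y\sigma}\big).$$
Each limiting term in Eq. (12) is then a product of two anticommutators, one from each layer, and its expectation factorizes. For smooth $g$ of compact support we obtain
$$\lim\frac1{s\delta}\int g\,(A_a-A_b)=\iint g[x,y]\,\big[A(x)A(y)-\zeta B(x)B^*(y)\big].\tag{13}$$
Here $A$ and $B$ belong to the isolated layer, and $\zeta$ is the average cosine of the relative pairing phase. Spin and inversion symmetry make $B$ odd. In the normal state, Eq. (13) is the first term of the usual formal expansion in $t_\perp$ [16]. It is established here without assuming a gap or convergence of that expansion.

If $g$ is supported at $\omega<0$ and $|g'|\le1$, integration by parts gives $\int g(A_a-A_b)\le D$. Choose such functions tending to $\min(\omega,0)$, with $g'\to1$ for $\omega<0$. The anomalous term tends to zero by the parity argument above, since an odd $B$ has no delta function at the origin. The limiting kernel is nonnegative and equals 1 for $x,y<0$. The right side of Eq. (13) thus tends to at least $n_0^2$, which proves (III).

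For the Hubbard model we can remove both the single-phase assumption and the restriction to weak hopping, at the cost of a zone average, denoted by an overline. Set $s=1$ and take the Gibbs state on a torus with $N$ sites per layer, with $T=0$ understood as a limit. Let $U>0$ be the repulsion, $t_\parallel$ the real in-plane hopping, and $W=\sum_r(|t_\parallel(r)|+|t_\perp(r)|)$.

For an isolated layer at the same temperature and chemical potential, let $\nu$ be the density per spin and $d$ the double occupancy. Define
$$\gamma(\mathbf k)=\frac1{2U}\iint(y-x)[f(x)-f(y)]\,A(\mathbf k,x)A(\mathbf k,y)\ge0 .$$
The equation of motion gives $\gamma=\langle c^\dagger_{\mathbf k\uparrow}O_{\mathbf k}\rangle$, where $O_{\mathbf k}$ is the Fourier transform of $(\nu-n_{x\downarrow})c_{x\uparrow}$. Hence $\gamma\le1$ and $\overline\gamma=\nu^2-d$.

**(IV)** *For every $N$, $T$, $U>0$, filling and hopping strength,*
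$$\overline{t_\perp(n_b-n_a)}\ \ge\ \frac{2\,\big(\overline{t_\perp\gamma}\big)^2}{U+8W}.\tag{14}$$
*The right side stays positive as $N\to\infty$ if the in-plane band is not flat, $\nu$ stays away from 0 and 1, and $t_\perp(\mathbf k)\ge0$ is not identically zero.*

The last condition holds for the cuprate form $t_\perp\propto(\cos k_x-\cos k_y)^2$.

Let $H_0=H_1+H_2$, with Gibbs state $\rho_0$. For anti-Hermitian $X$, the trial state $e^{\theta X}\rho_0e^{-\theta X}$ has the same entropy as $\rho_0$. Bound its energy by Taylor's theorem and optimize $\theta$. Since $\langle V\rangle_0=0$, the variational principle for the free energy $F$ gives
$$-\langle V\rangle\ \ge\ F(H_0)-F(H)\ \ge\ \frac{\langle[V,X]\rangle_0^2}{2\,\|[[H,X],X]\|}.\tag{15}$$

With $b,a=(c_1\pm c_2)/\sqrt2$, choose $X=\sum_xX_x$, where
$$X_x=b^\dagger_{x\uparrow}b^\dagger_{x\downarrow}a_{x\downarrow}a_{x\uparrow}-\text{h.c.}$$
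Let $Y=\sum Y_{\mathbf k\sigma}$, with $Y_{\mathbf k\sigma}=c^\dagger_{1\mathbf k\sigma}c_{2\mathbf k\sigma}+\text{h.c.}$ Direct commutation gives $[H_0,Y]=-2UX$. The state $\rho_0$ is a product, and it conserves the charge, spin and momentum of each layer. Its spectral representation therefore gives $\langle[Y_{\mathbf k\sigma},[H_0,Y]]\rangle_0=4U\gamma(\mathbf k)$, so that
$$\langle[V,X]\rangle_0=4N\,\overline{t_\perp\gamma}.$$

On a rung, $X_x$ acts only on the two states with both electrons in $b$ or both in $a$. There it equals $i\sigma_y$, while the repulsion is $U(1+\sigma_x)/2$. The repulsion thus contributes at most $2UN$ to the norm in Eq. (15).

The operators $cX_x$ and $X_xc$ connect different sectors of rung particle number, and $X_xcX_x=0$. So the single and double commutators of $c$ with $X$ have norm at most 1. Each hopping term then contributes at most four times its amplitude, and the amplitudes add to at most $4NW$. The norm is therefore at most $N(2U+16W)$. With $-\langle V\rangle=2N\,\overline{t_\perp(n_b-n_a)}$, Eq. (14) follows.

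It remains to prove positivity. Since $0\le\gamma\le1$ and $t_\perp$ vanishes only on a set of measure zero, it suffices to bound $\nu^2-d$ from below. Write one layer as $K+U\hat d$, with $K$ the kinetic energy and $\hat d=\sum_xn_{x\uparrow}n_{x\downarrow}$. Apply the same trial state argument to the free Gibbs state of density $\nu$, now with $X=[K,\hat d]$. The double commutator norm is $O(N)$, and
$$\frac1N\langle[\hat d,[K,\hat d]]\rangle_{\rm free}=\frac1{N^3}\sum_{\mathbf k_1+\mathbf k_2=\mathbf k_3+\mathbf k_4}\Omega\,(1-e^{-\beta\Omega})\,f_1f_2(1-f_3)(1-f_4),$$
where $\Omega=e_3+e_4-e_1-e_2$ in terms of the band energies. Every term is nonnegative. The neighborhood of $\mathbf k_2=-\mathbf k_1$, $\mathbf k_4=-\mathbf k_3$ with $e_1<e_3$ gives a positive limit. At $T=0$, take $e_1$ and $e_3$ on opposite sides of $E_F$.

The exact free energy thus lies below the Hartree value by at least $cN$, with $c>0$. But the free state minimizes $\langle K\rangle-TS$ at its density. The whole gain must therefore come from the interaction, so $U(\nu^2-d)\ge c$. This completes (IV).

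Finally we comment on what is and is not established. In underdoped YBa₂Cu₃O₆₊ₓ the nodal peak splitting has been reported to collapse together with $Z$ [17]. Our results allow this, and they do not exclude Anderson's confinement in the narrow sense of merged Fermi surfaces. They require the splitting to persist elsewhere in the occupied spectrum, because the occupation of a doped Mott insulator stays near 1/2 as $Z\to0$. For illustration, $n_a=n_b=1/2$ and $\delta=0.25$ eV give $E_b-E_a=125$ meV in Eq. (3).

Applying Eq. (3) to Bi2212 requires normalized spectra, separated by photon energy [4,5] and including their incoherent tails. We have not carried out that analysis. Results (III) and (IV) assume that the layers are coupled only by hopping, and interlayer interactions are covered only through Eq. (9).

To summarize, an unsplit superconducting peak does not imply that bilayer splitting is absent. For any self energy common to the two bands, four moments of the occupied spectra bracket the bare hopping, above or below $T_c$. In the exact many-body problems treated here, no strength of in-plane interaction makes the bonding and antibonding spectra identical.

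---

[1] H. Ding *et al.*, Phys. Rev. Lett. **76**, 1533 (1996).

[2] P. W. Anderson, Science **256**, 1526 (1992); D. G. Clarke, S. P. Strong, and P. W. Anderson, Phys. Rev. Lett. **72**, 3218 (1994).

[3] D. L. Feng *et al.*, Phys. Rev. Lett. **86**, 5550 (2001).

[4] Y.-D. Chuang *et al.*, Phys. Rev. Lett. **87**, 117002 (2001); Phys. Rev. B **69**, 094515 (2004).

[5] A. A. Kordyuk *et al.*, Phys. Rev. Lett. **89**, 077003 (2002); S. V. Borisenko *et al.*, Phys. Rev. Lett. **90**, 207001 (2003).

[6] M. Eschrig and M. R. Norman, Phys. Rev. Lett. **89**, 277005 (2002).

[7] A. A. Kordyuk *et al.*, Phys. Rev. B **71**, 214513 (2005).

[8] H. Monien, N. Elstner, and A. J. Millis, arXiv:cond-mat/9707051.

[9] F. Guinea, M. P. López-Sancho, and M. A. H. Vozmediano, arXiv:cond-mat/0408062.

[10] M. Randeria *et al.*, Phys. Rev. Lett. **74**, 4951 (1995).

[11] M. R. Norman, M. Randeria, B. Jankó, and J. C. Campuzano, Phys. Rev. B **61**, 14742 (2000); *Moments of the ARPES spectral function of an undoped Mott insulator*, arXiv:cond-mat/0003270.

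[12] P. E. Kornilovitch, Europhys. Lett. **59**, 735 (2002).

[13] M. Sh. Birman and M. Solomyak, Integr. Equ. Oper. Theory **47**, 131 (2003). The formula goes back to Löwner and to Daletskii and Krein.

[14] B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553.

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Secs. 5.3 and 6.2; for lattice fermions, H. Araki and H. Moriya, Rev. Math. Phys. **15**, 93 (2003).

[16] X. G. Wen, Phys. Rev. B **42**, 6623 (1990). For the perturbative treatment of the interlayer kinetic energy, which Eq. (14) bounds, see S. Chakravarty, Eur. Phys. J. B **5**, 337 (1998).

[17] D. Fournier *et al.*, Nature Phys. **6**, 905 (2010).
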